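\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\title[Counting measures of maximal dimension]{The number of invariant measures of maximal dimension of a strongly irreducible affine iterated function system}
\author{Claude}
\date{Autonomous unpublished manuscript}

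\begin{document}

\begin{abstract}
Morris and Sert showed that a strongly irreducible tuple of $d\times d$ matrices can have two ergodic equilibrium states for the singular value function $\varphi^s$, when $d$ is a square and $s\in(1,2]\cup[d-2,d-1)$. We determine the largest possible number of such states for every $d$ and $s$ in terms of weights of representations. This number exceeds one if and only if $d$ is composite and $1<s<d-1$. In the range of $s$ studied by Morris and Sert it is the number of prime factors of $d$. Its maximum over dimensions up to $d$ is $\Gamma^{(1+o(1))\sqrt d}$, where $\Gamma\in[8,256/27]$ is expressed through the Shearer thresholds of a family of lattices. These values are realised by measures of maximal dimension on strongly separated self-affine sets. We also confirm a prediction of Morris and Sert by constructing pairs of matrices for which uniqueness fails at every $s\in(1,d-1)$.
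\end{abstract}
\maketitle

\section{Introduction}

An \emph{affine iterated function system} is a tuple of $N\geq2$ contractions $T_ix=A_ix+v_i$ of $\R^d$, where $A_i\in\GL_d(\R)$. Its \emph{attractor} is the image of $\Sigma_N:=\{1,\ldots,N\}^{\mathbb N}$ under the coding map $\Pi[(x_k)]:=\lim_{n}T_{x_1}\cdots T_{x_n}0$. The \emph{strong separation condition} holds if the $T_i$ map some nonempty compact set to pairwise disjoint subsets of itself. For separated systems of similitudes, exactly one shift-invariant measure projects to a measure with the dimension of the attractor, namely the Bernoulli measure found by Hutchinson \cite{Hu81}. K\"aenm\"aki \cite{Ka04} asked how many such measures there can be in the affine case.

The question is usually studied through Falconer's singular value function \cite{Fa88}. Let $\sigma_1(A)\geq\cdots\geq\sigma_d(A)$ be the singular values of $A$. For $s=k+\theta\in(0,d]$, with $k$ an integer and $0<\theta\leq1$, put
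\[\varphi^s(A):=\sigma_1(A)\cdots\sigma_k(A)\sigma_{k+1}(A)^\theta,\]
and for $s>d$ put $\varphi^s(A):=|\det A|^{s/d}$. A \emph{$\varphi^s$-equilibrium state} of $(A_1,\ldots,A_N)$ is a shift-invariant probability measure $\mu$ on $\Sigma_N$ which maximises
\begin{equation}\label{eq:free}
h(\mu)+\lim_{n\to\infty}\frac1n\int\log\varphi^s(A_{x_1}\cdots A_{x_n})\,d\mu(x).
\end{equation}
For contractions, the value of $s$ at which the maximum vanishes is the \emph{affinity dimension}. It bounds the Hausdorff dimension of the attractor from above \cite{Fa88}. For ergodic $\mu$, the value at which \eqref{eq:free} vanishes is the \emph{Lyapunov dimension} of $\mu$. It bounds the Hausdorff dimension of $\Pi_*\mu$ from above \cite{JoPoSi07,Ka04}. Both bounds are attained for typical systems, so counting measures of maximal dimension typically amounts to counting ergodic equilibrium states. For $s\geq d$ there is only one, and we assume from now on that $d\geq2$ and $0<s<d$.

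Bochi and Morris \cite{BoMo18} proved that there are at most $\binom{d}{\lfloor s\rfloor}\binom{d}{\lceil s\rceil}$ ergodic $\varphi^s$-equilibrium states. Without further hypotheses the number can be exponential in $d$: for non-integer $s$, K\"aenm\"aki and Morris \cite{KaMo18} gave reducible examples with $(d-\lfloor s\rfloor)\binom d{\lfloor s\rfloor}$ of them. A tuple is \emph{strongly irreducible} if it preserves no finite union of nonzero proper subspaces of $\R^d$. We write $M(d,s)$ for the largest number of ergodic $\varphi^s$-equilibrium states of a strongly irreducible tuple in $\GL_d(\R)$, of any length.

It is known that $M(d,s)=1$ when $s\notin(1,d-1)$, by the work of Feng and K\"aenm\"aki \cite{FeKa11}, and when $d=3$ \cite{KaMo18}. Morris and Sert \cite{MoSe21} discovered that uniqueness can nevertheless fail. Using Kronecker products they proved that
\[M(n^2,s)\geq2\qquad\text{for }n\geq 2\text{ and }s\in(1,2]\cup[n^2-2,n^2-1).\]
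We are not aware of an earlier determination of $M(d,s)$ for any $d\geq4$ and $s\in(1,d-1)$. In \S\ref{se:general} we give a formula for $M(d,s)$ in all cases. Its principal consequences are as follows.

\begin{theorem}\label{th:values}
Let $d\geq2$ and $0<s<d$.
\begin{enumerate}[(i)]
\item We have $M(d,s)>1$ if and only if $d$ is composite and $1<s<d-1$. In that case some strongly irreducible pair of matrices has exactly two ergodic $\varphi^s$-equilibrium states.
\item If $s\in(1,2]\cup[d-2,d-1)$ then $M(d,s)=\Omega(d)$, the number of prime factors of $d$ counted with multiplicity.
\item The constant $\Gamma$ defined in \eqref{eq:Gamma} below satisfies $8\leq\Gamma\leq256/27$, and
\[\lim_{D\to\infty}\Big(\max_{d\leq D}\ \max_{0<s<d}M(d,s)\Big)^{1/\sqrt D}=\Gamma.\]
Moreover $\log M(d,s)\leq\sqrt d\log\Gamma+O(d^{2/5}\log^2d)$ uniformly in $s$.
\end{enumerate}
\end{theorem}

Thus the uniqueness theorems in dimensions two and three extend to every prime dimension and to no other.

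Morris and Sert also predicted \cite[\S2]{MoSe21} that in each square dimension $d>4$ there should be examples with several equilibrium states for every $s\in(1,d-1)$. We prove this for a larger set of dimensions.

\begin{theorem}\label{th:alls}
If $d$ is not squarefree then there is a strongly irreducible pair in $\GL_d(\R)$ which has at least two ergodic $\varphi^s$-equilibrium states for every $s\in(1,d-1)$.
\end{theorem}

If a strongly irreducible system has affinity dimension $s<d$, then at most $M(d,s)$ ergodic measures project to measures of dimension $s$. This bound is attained.

\begin{theorem}\label{th:ifs}
Let $2\leq m\leq M(d,s)$. There is a strongly irreducible affine iterated function system on $\R^d$ with the following properties. It satisfies the strong separation condition, its affinity dimension and the Hausdorff dimension of its attractor both equal $s$, and exactly $m$ ergodic measures $\mu$ satisfy $\dim_H\Pi_*\mu=s$. The $m$ projected measures are mutually singular and fully supported on the attractor.
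\end{theorem}

\section{The general formula}\label{se:general}

By an \emph{irreducible module} we mean a finite-dimensional irreducible module $V$ of a complex semisimple Lie algebra $\fg$, which is allowed to vary with $V$. Fix a Cartan subalgebra and a set of simple roots. Let $\fa$ be the real span of the coroots and $\fa^+\subseteq\fa$ the closed dominant chamber. Let $\chi_1,\ldots,\chi_d\in\fa^*$ be the weights of $V$, listed with multiplicity. For $s=k+\theta$ as above define a convex function on $\fa$ by
\[f_s(x)=f_s^V(x):=\max_\pi\big(\chi_{\pi(1)}+\cdots+\chi_{\pi(k)}+\theta\chi_{\pi(k+1)}\big)(x),\]
where $\pi$ ranges over permutations of $\{1,\ldots,d\}$.

Call $x\in\fa^+$ \emph{generic} if no nonzero element of the weight lattice vanishes at $x$. Generic points are dense in $\fa^+$, and near each of them $f_s$ coincides with a linear form. Let $\cD(V,s)$ be the set of forms which arise in this way, and put
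\[\nu(V,s):=\#\cD(V,s).\]
On $\fa^+$ we have $f_s=\max_{\omega\in\cD(V,s)}\omega$, and at a generic point just one $\omega$ attains the maximum. Every finite set of linear forms whose maximum on $\fa^+$ is $f_s$ contains $\cD(V,s)$.

\begin{theorem}\label{th:main}
For $d\geq2$ and $0<s<d$,
\[M(d,s)=\max\{\nu(V,s)\colon V\text{ is an irreducible module of dimension }d\}.\]
Furthermore, if $2\leq N\leq M(d,s)$ then some strongly irreducible tuple in $\GL_d(\R)^N$ has exactly $N$ ergodic $\varphi^s$-equilibrium states, all fully supported.
\end{theorem}

We next define $\Gamma$. For $r\geq2$ let $\mathbb D_r$ be the graph whose vertices are the points of $\mathbb Z^r$ with coordinate sum $0$ (\emph{even} vertices) or $1$ (\emph{odd} vertices), each even vertex $z$ being joined to $z+e_1,\ldots,z+e_r$. Thus $\mathbb D_3$ is the honeycomb lattice and $\mathbb D_4$ the diamond lattice. Give each odd vertex the weight $p_v=x$ and each even vertex the weight $p_v=y$. For a finite set $Y$ of vertices let
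\[Z_Y(x,y):=\sum_{I}\prod_{v\in I}(-p_v),\]
where $I$ runs over the subsets of $Y$ with no two elements adjacent. The \emph{Shearer region} $\cS_r$, which arises in connection with the Lov\'asz local lemma \cite{ScSo05,Sh85}, is the set of $(x,y)\in(0,1)^2$ such that $Z_Y(x,y)>0$ for every finite $Y$. Define
\begin{equation}\label{eq:Gamma}
\pi_r:=\sup\big\{p\colon(p^\tau,p^{1/\tau})\in\cS_r\text{ for all }\tau>0\big\},\qquad\Gamma:=\sup_{r\geq2}\pi_r^{-2/\sqrt r}.
\end{equation}

\begin{remark}
1. There are finitely many faithful irreducible modules of each dimension, so Theorem \ref{th:main} reduces each $M(d,s)$ to a finite computation.

2. Products of two matrices, as used in \cite{MoSe21}, do not give the largest counts. We shall see that $\nu(\C^m\otimes\C^n,s)\leq4^{(1+o(1))\sqrt{mn}}$, whereas the rate $\Gamma$ comes from the modules $\C^m\otimes\C^n\otimes\C^r$ with $r$ fixed and $m,n$ large.

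3. We do not know a closed form for $\Gamma$. Nor do we know whether Theorem \ref{th:alls} holds for squarefree composite $d$. In those dimensions our examples depend on $s$.
\end{remark}

Two ideas come directly from earlier work. Writing $\varphi^s$ as a maximum of potentials which each have a unique equilibrium state is the basis of \cite{BoMo18} and \cite{MoSe21}, and the symmetry used for Theorem \ref{th:alls} is that of \cite{MoSe21}. Highest weight submodules of exterior powers also appear in the study of projections in \cite{MoSe25}. For Theorem \ref{th:main} no symmetry is available in general, and we equalise the competing pressures by a fixed point argument.

After the preliminaries in \S\ref{se:prelim}, Theorem \ref{th:main} is proved in \S\ref{se:alg} and \S\ref{se:an}. Theorem \ref{th:values} is deduced in \S\ref{se:arith} and \S\ref{se:growth}. Theorems \ref{th:alls} and \ref{th:ifs} are proved in \S\ref{se:alls} and \S\ref{se:ifs}.

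\section{Preliminaries}\label{se:prelim}

\subsection{Linear algebra}
The function $\varphi^s$ makes sense for linear maps between real or complex inner product spaces, and
\[\varphi^{k+\theta}(A)=\|A^{\wedge k}\|^{1-\theta}\|A^{\wedge(k+1)}\|^\theta.\]
Changing the inner products multiplies $\varphi^s$ by a factor bounded away from $0$ and $\infty$, which does not affect equilibrium states. We write $\asymp$ for equality up to such a factor. If $E$ is a subspace of an exterior power, $A|_E$ denotes the restriction to $E$ of the corresponding exterior power of $A$.

\subsection{Semisimple groups}\label{ss:groups}
Let $V$ be an irreducible module and let $S\leq\GL(V)$ be the connected algebraic group whose Lie algebra is the image of $\fg$. We have the Cartan decomposition $S=K\exp(\fa^+)K$, where $K$ is a compact real form. Give $V$ a $K$-invariant Hermitian inner product. Distinct weight spaces are then orthogonal.

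For each $\omega\in\cD(V,s)$ choose a generic $x$ near which $f_s=\omega$. Order a basis of weight vectors $v_1,\ldots,v_d$ so that their weights take non-increasing values at $x$. A positive root vector maps each $v_j$ into the span of $v_1,\ldots,v_{j-1}$, so each $v_1\wedge\cdots\wedge v_j$ is a highest weight vector. Those with $j=k$ and $j=k+1$ generate irreducible submodules $E_\omega\subseteq\wedge^kV$ and $F_\omega\subseteq\wedge^{k+1}V$, whose highest weights $\omega',\omega''$ satisfy $(1-\theta)\omega'+\theta\omega''=\omega$. Define a submultiplicative function on $\C^*S$ by
\[\psi_\omega(g):=\|g|_{E_\omega}\|^{1-\theta}\|g|_{F_\omega}\|^\theta.\]
If $g=zk_1e^yk_2$ with $z\in\C^*$, $k_1,k_2\in K$ and $y\in\fa^+$, then
\begin{equation}\label{eq:max}
\psi_\omega(g)=|z|^se^{\omega(y)},\qquad\varphi^s(g)=|z|^se^{f_s(y)}=\max_{\omega\in\cD(V,s)}\psi_\omega(g).
\end{equation}

The split real form $\fa\oplus\bigoplus_\alpha\R e_\alpha$ of $\fg$ preserves a real form of $V$, which we identify with $\R^d$. We denote the corresponding connected Lie subgroup of $\GL_d(\R)$ by $S_\R$.

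\subsection{Thermodynamic formalism}
For a word $\iii=i_1\cdots i_n$ write $|\iii|=n$ and $A_\iii=A_{i_1}\cdots A_{i_n}$, and let $[\iii]\subset\Sigma_N$ be the associated cylinder. A \emph{potential} is a positive function $\Phi$ on words with $\Phi(\iii\jjj)\leq\Phi(\iii)\Phi(\jjj)$. Set
\[P(\Phi):=\lim_{n\to\infty}\frac1n\log\sum_{|\iii|=n}\Phi(\iii),\qquad\Lambda(\Phi,\mu):=\lim_{n\to\infty}\frac1n\sum_{|\iii|=n}\mu([\iii])\log\Phi(\iii).\]
By \cite{CaFeHu08}, the pressure $P(\Phi)$ is the maximum of $h(\mu)+\Lambda(\Phi,\mu)$ over invariant probability measures. The maximisers are the equilibrium states of $\Phi$, and they form the closed convex hull of the ergodic ones.

We call $\Phi$ \emph{quasi-multiplicative} if there are $n_0$ and $\delta>0$ such that $\max_{|\kkk|\leq n_0}\Phi(\iii\kkk\jjj)\geq\delta\Phi(\iii)\Phi(\jjj)$ for all $\iii,\jjj$. By a theorem of Feng \cite[Theorem 5.5]{Fe11} such a potential has a unique equilibrium state $\mu$, which is ergodic and satisfies
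\begin{equation}\label{eq:gibbs}
\mu([\iii])\asymp e^{-|\iii|P(\Phi)}\Phi(\iii).
\end{equation}

\begin{lemma}\label{le:max}
Suppose that $\Phi\asymp\max_j\Phi_j$, where $\Phi$ is a potential and the $\Phi_j$ are finitely many quasi-multiplicative potentials. Then $P(\Phi)=\max_jP(\Phi_j)$, and the ergodic equilibrium states of $\Phi$ are exactly the equilibrium states of those $\Phi_j$ with $P(\Phi_j)=P(\Phi)$.
\end{lemma}
\begin{proof}
For ergodic $\mu$ the subadditive ergodic theorem gives $\Lambda(\Phi,\mu)=\max_j\Lambda(\Phi_j,\mu)$. Add $h(\mu)$ and maximise over $\mu$.
\end{proof}

\section{Proof of Theorem \ref{th:main}: the algebraic part}\label{se:alg}

Given $(A_1,\ldots,A_N)\in\GL_d(\R)^N$, let $G$ be the Zariski closure in $\GL_d(\C)$ of the semigroup of all $A_\iii$. It is an algebraic group, and we write $G^0$ for its identity component. Every coset of $G^0$ contains a Zariski dense set of products $A_\iii$. The following lemma is a complex version of an argument from \cite{BoMo18}.

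\begin{lemma}\label{le:qm}
Let $E$ and $F$ be irreducible $G^0$-submodules of exterior powers of $\C^d$, let $\mathcal W$ be the finite $G$-orbit of $(E,F)$, and let $a,b\geq0$. Then
\[\Phi(\iii):=\max_{(E',F')\in\mathcal W}\|A_\iii|_{E'}\|^a\|A_\iii|_{F'}\|^b\]
is a quasi-multiplicative potential.
\end{lemma}
\begin{proof}
Submultiplicativity is clear. Take $(E_1,F_1),(E_2,F_2)\in\mathcal W$, unit vectors $u\in E_1$ and $v\in F_1$, and unit linear functionals $\xi$ on $E_2$ and $\eta$ on $F_2$. Some coset of $G^0$ maps the first pair to the second. By irreducibility of $E_2$ and $F_2$, neither $g\mapsto\xi(gu)$ nor $g\mapsto\eta(gv)$ vanishes identically on that coset. The coset is an irreducible variety, so it contains some $A_\kkk$ at which both functions are nonzero. By compactness we can arrange that $|\kkk|\leq n_0$ and that both values have modulus at least $\delta$, where $n_0$ and $\delta>0$ are independent of all the choices.

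Given $\iii$ and $\jjj$, let $(E_1,F_1)$ be the image under $A_\jjj$ of a pair attaining $\Phi(\jjj)$, and let $u,v$ be the normalised images of the most expanded vectors. Let $(E_2,F_2)$ attain $\Phi(\iii)$. Choose $\xi$ so that $\|A_\iii w\|\geq\|A_\iii|_{E_2}\|\,|\xi(w)|$ on $E_2$, and choose $\eta$ similarly. Then $\Phi(\iii\kkk\jjj)\geq\delta^{a+b}\Phi(\iii)\Phi(\jjj)$.
\end{proof}

\begin{proposition}\label{pr:upper}
If $(A_1,\ldots,A_N)\in\GL_d(\R)^N$ is strongly irreducible, then it has at most $\nu(V,s)$ ergodic $\varphi^s$-equilibrium states, for some irreducible module $V$ of dimension $d$.
\end{proposition}
\begin{proof}
Let $U\subseteq\C^d$ be an irreducible $G^0$-submodule. Since $G^0$ is stable under complex conjugation, $\overline U$ is another. The space $U+\overline U$ is the complexification of a real subspace with finite orbit, so it equals $\C^d$. Hence $U=\C^d$ or $U\oplus\overline U=\C^d$. Put $\epsilon:=d/\dim U\in\{1,2\}$.

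For every $U'$ in the finite $G$-orbit of $U$ we claim that
\begin{equation}\label{eq:double}
\varphi^s(A_\iii)\asymp\varphi^{s/\epsilon}(A_\iii|_{U'})^\epsilon.
\end{equation}
Only $\epsilon=2$ needs proof. Each $U'$ is the image of $U$ under a real matrix, so $\C^d=U'\oplus\overline{U'}$. The matrix $A_\iii$ maps this splitting to another of the same finite family, and its two blocks are complex conjugates. With respect to inner products which make these splittings orthogonal, its singular values are therefore those of $A_\iii|_{U'}$, each repeated twice. This gives \eqref{eq:double}.

The image of $G^0$ in $\GL(U)$ is connected and irreducible. It therefore lies between $S$ and $\C^*S$, where $S$ is its derived group, which is semisimple and irreducible. Apply \S\ref{ss:groups} to $U$ with the parameter $s/\epsilon=k+\theta$. For $\omega\in\cD(U,s/\epsilon)$ let $\Phi_\omega$ be the potential of Lemma \ref{le:qm} associated to $(E_\omega,F_\omega)$, with $a=\epsilon(1-\theta)$ and $b=\epsilon\theta$.

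By \eqref{eq:double} we have $\Phi_\omega(\iii)\leq C\varphi^s(A_\iii)$ for some constant $C$. For the reverse bound write $A_\iii=hg$, with $g\in G^0$ and $h$ in a fixed finite set of coset representatives. Then \eqref{eq:double} and \eqref{eq:max} give
\[\varphi^s(A_\iii)\asymp\varphi^{s/\epsilon}(g|_U)^\epsilon\asymp\max_\omega\psi_\omega(g|_U)^\epsilon\leq C'\max_\omega\Phi_\omega(\iii).\]
By Lemma \ref{le:max} there are at most $\nu(U,s/\epsilon)$ ergodic equilibrium states.

If $\epsilon=1$ take $V=U$. If $\epsilon=2$ take the $(\fg\oplus\mathfrak{sl}_2)$-module $V=U\otimes\C^2$, where $\fg$ is the Lie algebra of $S$. Since $f_s^V(x,0)=2f^U_{s/2}(x)$, we have $\nu(U,s/2)\leq\nu(V,s)$.
\end{proof}

The next lemma will supply strongly irreducible tuples. We use the notation of \S\ref{ss:groups}.

\begin{lemma}\label{le:dense}
Let $x_1,x_2\in\fa^+$ be generic. There is $g\in S_\R$ such that, for all $t>0$ and $z_1,z_2\in\R^*$, the Zariski closure of the group generated by $z_1e^{tx_1}$ and $z_2ge^{tx_2}g^{-1}$ contains $S$.
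\end{lemma}
\begin{proof}
We may assume that $\fg$ acts faithfully. For each root $\alpha$, the $e_\alpha$-component of $\Ad(g)x_2$ is an analytic function of $g\in S_\R$ which is nonzero at $g=\exp e_\alpha$. Choose $g$ at which none of these functions vanishes.

Suppose first that $z_1=z_2=1$. By genericity, $e^{tx_1}$ and $e^{tx_2}$ each generate a Zariski dense subgroup of the maximal torus. The Lie algebra of the closure thus contains the Cartan subalgebra and $\Ad(g)x_2$. It then contains every root component of $\Ad(g)x_2$, so it equals $\fg$. Inserting the scalars $z_1,z_2$ does not change the commutator subgroup, which is Zariski dense in $[S,S]=S$.
\end{proof}

\section{Proof of Theorem \ref{th:main}: the analytic part}\label{se:an}

Let $V$ be an irreducible module of dimension $d$ and let $2\leq N\leq\nu(V,s)$. In view of Proposition \ref{pr:upper} and the trivial bound $M(d,s)\geq1$, it suffices to construct a strongly irreducible $N$-tuple with exactly $N$ ergodic equilibrium states, all fully supported.

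Choose distinct $\omega_1,\ldots,\omega_N\in\cD:=\cD(V,s)$. Choose generic points $x_1,\ldots,x_N$, scaled so that
\[\omega(x_i)\leq\omega_i(x_i)-1\qquad\text{for all }\omega\in\cD\setminus\{\omega_i\}.\]
Let $g_2$ be the element given by Lemma \ref{le:dense}, and let $g_i$ be the identity for $i\neq2$. Put $C:=\max_\omega\psi_\omega(g_2)\psi_\omega(g_2^{-1})\geq1$, and fix $t>0$ with $NC^2e^{-t}<\frac12$. For $w\in[\frac12,1]^N$ define
\[A_i:=\big(w_ie^{-t\omega_i(x_i)}\big)^{1/s}g_ie^{tx_i}g_i^{-1}\in\GL_d(\R).\]
By Lemma \ref{le:dense} we have $S\leq G\leq\C^*S$. The tuple is therefore strongly irreducible, and by Lemma \ref{le:qm} each potential $\Phi_\omega(\iii):=\psi_\omega(A_\iii)$ is quasi-multiplicative. By \eqref{eq:max} we have $\varphi^s(A_\iii)\asymp\max_\omega\Phi_\omega(\iii)$, and for all $n\geq1$
\begin{equation}\label{eq:powers}
C^{-1}w_i^n\leq\psi_{\omega_i}(A_i^n)\leq Cw_i^n,\qquad\psi_\omega(A_i^n)\leq Ce^{-tn}\quad(\omega\neq\omega_i).
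\end{equation}

If $\omega$ is none of the $\omega_i$ then $e^{P(\Phi_\omega)}\leq NCe^{-t}<\frac12$. To estimate $P(\Phi_{\omega_i})$, cut a word of length $n$ into its $m$ letters different from $i$ and at most $m+1$ runs of the letter $i$. By \eqref{eq:powers} the value of $\Phi_{\omega_i}$ on this word is at most $Cw_i^{n-m}(C^2e^{-t})^m$. Summing over words gives the upper bound in
\[w_i\leq e^{P(\Phi_{\omega_i})}\leq w_i+NC^2e^{-t}\leq w_i+\tfrac12,\]
and the words $i^n$ give the lower bound.

Each $P(\Phi_{\omega_i})$ is a Lipschitz function of $(\log w_1,\ldots,\log w_N)$, directly from the definition of pressure. Hence
\[w\mapsto\big(1+w_i-e^{P(\Phi_{\omega_i})}\big)_{i=1}^N\]
is a continuous map of $[\frac12,1]^N$ to itself. By Brouwer's theorem it has a fixed point. For this $w$ we have $P(\Phi_{\omega_i})=0$ for every $i$, while all the remaining pressures are negative.

By Lemma \ref{le:max} the ergodic $\varphi^s$-equilibrium states are exactly the equilibrium states $\mu_1,\ldots,\mu_N$ of $\Phi_{\omega_1},\ldots,\Phi_{\omega_N}$. They are fully supported by \eqref{eq:gibbs}. They are distinct because, for $j\neq i$, \eqref{eq:gibbs} and \eqref{eq:powers} give
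\[\limsup_{n\to\infty}\mu_j([i^n])^{1/n}\leq e^{-t}<\tfrac12\leq\lim_{n\to\infty}\mu_i([i^n])^{1/n}.\]
This proves Theorem \ref{th:main}.\qed

\section{Proof of Theorem \ref{th:values}: the arithmetic of the dimension}\label{se:arith}

Let $V$ be an irreducible module of dimension $d$, with highest weight $\lambda=\sum_i\lambda_i\varpi_i$ in terms of the fundamental weights. Every weight other than $\lambda$ is obtained from another weight by subtracting a simple root $\alpha_i$, and $\lambda-\alpha_i$ is a weight if and only if $\lambda_i>0$. Hence on $\fa^+$
\begin{equation}\label{eq:small}
f_s=s\lambda\quad(0<s\leq1),\qquad f_s=s\lambda-(s-1)\min_{i\colon\lambda_i>0}\alpha_i\quad(1<s\leq2).
\end{equation}
The weights sum to zero, so $f^V_{d-s}=f_s^{V^*}$. It follows that $M(d,d-s)=M(d,s)$.

\subsection{Proof of (i)}
By \eqref{eq:small} and duality, $M(d,s)=1$ when $s\notin(1,d-1)$.

Suppose that $d$ is prime. We show that the weights of $V$ are totally ordered. This can be read off from Gabber's classification of such modules \cite[Theorem 1.6]{Ka90}, but a direct argument is short. The principal specialisation of Weyl's character formula \cite[\S10.10]{Kac90} is
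\[\sum_{j=1}^dq^{\hgt(\lambda-\chi_j)}=\prod_{\alpha>0}\frac{1-q^{\langle\lambda+\rho,\alpha^\vee\rangle}}{1-q^{\langle\rho,\alpha^\vee\rangle}},\]
where $\rho$ is half the sum of the positive roots. The left side is thus a product of cyclotomic polynomials, and its value at $1$ is $d$. For $n\geq2$ the $n$th cyclotomic polynomial takes the value $p$ at $1$ if $n$ is a power of the prime $p$, and the value $1$ otherwise. So one of the factors has $n$ a power of $d$, and the left side has degree at least $d-1$.

The integers $\hgt(\lambda-\chi_j)$ fill an interval starting at $0$, so they are $0,1,\ldots,d-1$, each occurring once. Consecutive weights therefore differ by a simple root. Hence $f_s$ is linear on $\fa^+$, and $M(d,s)=1$.

Now let $d=mn$ with $m,n\geq2$, and take the $(\mathfrak{sl}_m\oplus\mathfrak{sl}_n)$-module $\C^m\otimes\C^n$. A Young diagram in the $m\times n$ box with row lengths $l_i$ is the set $\{(i,j)\colon l_i+\frac12-j>0\}$. If it has $k$ cells, it is therefore the set of the $k$ largest weights at some generic point. Different diagrams give different elements of $\cD(V,k)$, because that set is the only maximising one at the point in question.

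For $2\leq k\leq d-2$, filling the box by rows and filling it by columns give different diagrams with $k$ cells, so $f_k$ is not linear on $\fa^+$. If $1<s<d-1$ then $f_s$ is a convex combination of the convex functions $f_{\lfloor s\rfloor}$ and $f_{\lceil s\rceil}$ in which some such $f_k$ has positive coefficient. Thus $\nu(V,s)\geq2$, and Theorem \ref{th:main} with $N=2$ completes the proof.\qed

\subsection{Proof of (ii)}
By duality we may take $1<s\leq2$. By \eqref{eq:small}, $\nu(V,s)$ is then the number of nonzero $\lambda_i$. If $d=p_1\cdots p_k$ with the $p_j$ prime, this number is $k$ for $\C^{p_1}\otimes\cdots\otimes\C^{p_k}$. The matching upper bound is the following lemma. Its starting point, bounding the prime factors of the dimension by Weyl's formula, is familiar from work on modules whose dimension is a prime or a product of two primes; compare \cite{GoGuSt17,Ka90}.

\begin{lemma}
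If exactly $k$ of the $\lambda_i$ are nonzero then $\Omega(\dim V)\geq k$.
\end{lemma}
\begin{proof}
Both sides are additive over the simple factors of $\fg$. We may therefore assume that $\fg$ is simple of rank $\ell$ and that $k\geq1$. In this proof ``root'' refers to the dual root system. Let $n_i(\alpha)$ be the coefficient of the $i$th simple root in $\alpha$, let $\tilde\alpha$ be the highest root, and put $t:=\hgt\tilde\alpha$. Weyl's dimension formula reads
\[\dim V=D(\lambda):=\prod_{\alpha>0}\frac{\hgt\alpha+\sum_i\lambda_in_i(\alpha)}{\hgt\alpha}.\]
Every prime factor of $D(\lambda)$ is at most $L(\lambda):=t+\sum_i\lambda_in_i(\tilde\alpha)$. It thus suffices to prove that $D>L^{k-1}$. Put
\[b_{ij}:=\sum_{\hgt\alpha=j}n_i(\alpha),\qquad r_i:=\sum_{j=1}^tb_{ij},\qquad w_i:=\sum_{j=1}^t\frac{b_{ij}}j.\]

The $r_i$ are the coefficients of the sum of the positive roots. The plates of \cite{Bo68} show that $r_i\geq(\ell-1)n_i(\tilde\alpha)$ in every type. Treating the $\lambda_i$ as non-negative real variables, we obtain
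\[\partial_i\log D\geq r_i/L\geq(k-1)\partial_i\log L.\]
So we may assume that every nonzero $\lambda_i$ equals $1$. Then $\log_2L\leq B:=\log_2(2t)$. Since $1+u\geq2^u$ on $[0,1]$,
\[\log_2D\geq\sum_{i\colon\lambda_i=1}w_i\geq kB-\Delta,\qquad\text{where }\Delta:=\sum_{i=1}^\ell(B-w_i)^+.\]
It remains to check that $\Delta<B$.

Each simple root is joined to $\tilde\alpha$ by a chain of roots increasing by simple roots, so $b_{ij}\geq1$ for $1\leq j\leq t$. Hence $w_i\geq H_t:=\sum_{j\leq t}1/j$. Since $B/2<H_t\leq B$, this settles the case $\ell\leq2$. Suppose that $\ell\geq3$.

In type $A$ we have $t=\ell$, and $b_{ij}\geq2$ when $1<i<\ell$ and $1<j<t$. Thus
\[\Delta\leq2(B-H_t)+(t-2)\big(B-2H_t+1+\tfrac1t\big)^+.\]
The last term vanishes for $t\geq5$. For $t=3,4$ the right side is at most $2<B$.

In types $B$ and $C$ we have $t=2\ell-1$. Number the nodes as in \cite{Bo68}. For each integer $a$ with
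\[\max\{1,i-j+1\}\leq a\leq\min\{i,(2\ell+1-j)/2\}\]
there is a root of height $j$ whose support begins at $a$ and contains $i$. Hence $b_{ij}\geq2$ when $i\geq2$ and $3\leq j\leq t-2$. In type $D$ we have $t=2\ell-3$, and the same count applies with $\ell-1$ in place of $\ell$, either terminal node playing the part of the last node. In all three types $t\geq5$ is odd and
\[\Delta\leq B-H_t+\tfrac{t+1}2\big(B-H_t-H_{t-2}+\tfrac32\big)^+.\]
The last term vanishes for $t\geq15$. For $t=5,7,9,11,13$ it is less than $2.12$, $1.73$, $1.25$, $0.67$, $0.01$ respectively, whereas $H_t>2.28$.

In the exceptional types we use $w_i\geq H_t+(r_i-t)/t$. This bound is less than $B$ only for the following values of $r_i$:
\[\begin{array}{c|cccc}
&F_4&E_6&E_7&E_8\\\hline
t&11&11&17&29\\
r_i&16,\,22&16,\,16,\,22&27,\,34&58
\end{array}\]
In each case it gives $\Delta<3<B$.
\end{proof}

\section{Proof of Theorem \ref{th:values}: the growth rate}\label{se:growth}

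Write $[m]=\{1,\ldots,m\}$. For $c\in\R^r$ let $\cH(m,n;c)$ be the family of all sets
\[\{(i,j,l)\in[m]\times[n]\times[r]\colon a_i+b_j+c_l>0\},\]
where $a\in\R^m$ and $b\in\R^n$ are non-increasing and none of the sums $a_i+b_j+c_l$ is zero. Call $c$ \emph{independent} if its coordinates are linearly independent over $\mathbb Q$. By perturbation, each member of $\cH(m,n;c)$ belongs to $\cH(m,n;c')$ for some independent $c'$. We first count these families, and then show that they govern $\nu(V,s)$ for every $V$.

We use two standard facts about a finite arrangement of real affine hyperplanes \cite{St07}. First, its number of regions is $\sum_{\mathcal B}(-1)^{\#\mathcal B-\operatorname{rank}\mathcal B}$, summed over subfamilies $\mathcal B$ with nonempty intersection. Second, this number is at most the number of subfamilies with linearly independent normals. In particular $H$ hyperplanes in $\R^r$ determine at most $(H+1)^r$ regions.

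\subsection{Threshold sets and the Shearer region}
Let $v\in Y$ be a vertex of $\mathbb D_r$ with neighbours $w_1,\ldots,w_r$. Splitting the sum defining $Z_Y$ according to whether $v\in I$ gives
\begin{equation}\label{eq:rec}
Z_Y=Z_{Y\setminus\{v\}}-p_vZ_{Y\setminus\{v,w_1,\ldots,w_r\}}.
\end{equation}
Write $\varrho(v,Y):=Z_Y/Z_{Y\setminus\{v\}}$, which equals $1$ if $v\notin Y$. If $v\in Y$ and $Z$ is positive on the proper subsets of $Y$, then \eqref{eq:rec} becomes
\begin{equation}\label{eq:ratio}
\big(1-\varrho(v,Y)\big)\prod_{j=1}^r\varrho\big(w_j,Y\setminus\{v,w_1,\ldots,w_{j-1}\}\big)=p_v.
\end{equation}

The next proof combines the exponential formula for regions, as in Postnikov and Stanley \cite{PoSt00}, with the Mayer expansion. The kinship between the two was pointed out by Bernardi \cite{Be18}.

\begin{proposition}\label{pr:count}
Let $r\geq2$. The number $h_r(m,n):=\#\cH(m,n;c)$ is the same for all independent $c\in\R^r$, and
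\[\sup_{m,n\geq1}h_r(m,n)^{1/\sqrt{mn}}=\pi_r^{-2}.\]
Moreover $h_r(m,n)x^my^n\leq1$ whenever $(x,y)\in\cS_r$.
\end{proposition}
\begin{proof}
\emph{Step 1: regions.} Fix an independent $c$. Let $R(m,n)$ be the number of regions of the arrangement $a_i+b_j+c_l=0$ in $\R^{m+n}$. The group $\mathfrak S_m\times\mathfrak S_n$ permutes the regions, and by sorting coordinates we see that each orbit contains a region corresponding to a member of $\cH(m,n;c)$. It contains only one. Indeed, the slices $i=\text{const}$ of a member are nested and decreasing, so a permutation which keeps their sizes in decreasing order only exchanges equal slices. The same holds for $j$.

A region, being convex, is fixed by a group element if and only if it meets the fixed subspace of that element. On this subspace we have the same arrangement, with $m$ and $n$ replaced by the numbers of cycles of the two permutations. Burnside's lemma therefore gives
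\begin{equation}\label{eq:burnside}
\sum_{m,n\geq0}h_r(m,n)x^my^n=\sum_{m,n\geq0}R(m,n)\frac{\tilde x^m\tilde y^n}{m!\,n!},
\end{equation}
where $\tilde x:=-\log(1-x)$ and $\tilde y:=-\log(1-y)$.

\emph{Step 2: the lattice.} A \emph{placement} is a map $z\colon[m]\sqcup[n]\to\mathbb D_r$ which sends $[m]$ to odd vertices and $[n]$ to even vertices. Let $G_z$ be the graph on $[m]\sqcup[n]$ joining points with adjacent images, and set
\[U(z):=\sum_{B}(-1)^{\#B-(m+n-1)},\]
summed over the edge sets $B$ of connected spanning subgraphs of $G_z$. Then $U(z)\geq0$, by the alternating-sign property \cite[\S2.2]{ScSo05}.

A subfamily of our hyperplanes is a bipartite multigraph on $[m]\sqcup[n]$ with edges labelled by $[r]$. It has nonempty intersection if and only if the alternating sum of the $c_l$ round each cycle is zero. As $c$ is independent, this holds if and only if some placement satisfies $z(i)-z(j)=e_l$ on each edge $ij$ labelled $l$. For a connected graph the rank is $m+n-1$, and the placement is unique up to translation. By the exponential formula, \eqref{eq:burnside} equals $\exp Q$, where
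\[Q:=\sum_{m+n\geq1}\frac{\tilde x^m\tilde y^n}{m!\,n!}\sum_{z\text{ modulo translation}}U(z).\]
This does not depend on $c$.

For finite $Y$ define $Q_Y$ in the same way, but summing over all placements with image in $Y$. The sum of $(-1)^{\#B}$ over all sets $B$ of edges of $G_z$ is $1$ if $G_z$ has no edges, and $0$ otherwise. The exponential formula now gives the identity of formal power series
\[\exp(-Q_Y)=\sum_{m,n\geq0}\frac{(-\tilde x)^m(-\tilde y)^n}{m!\,n!}\,\#\{z\text{ into }Y\colon G_z\text{ has no edges}\}=Z_Y(x,y).\]
For the last equality, group the placements by their image and use $e^{-\tilde x}-1=-x$ and $e^{-\tilde y}-1=-y$.

The series $Q$ and $Q_Y$ have non-negative coefficients in $x$ and $y$. Counting translates shows that $Q_Y\leq(\#Y)Q$ coefficientwise. It also shows that $2Q_Y/\#Y\to Q$ coefficientwise along the boxes $Y=\{z\colon|z_2|,\ldots,|z_r|\leq K\}$ as $K\to\infty$.

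\emph{Step 3: convergence.} We claim that \eqref{eq:burnside} converges at $(x,y)\in(0,1)^2$ if and only if $(x,y)\in\cS_r$. If it converges then so do $Q$ and every $Q_Y$, and $Z_Y=e^{-Q_Y}>0$.

Conversely let $(x,y)\in\cS_r$. Positivity of $Z$ on all subsets of $Y$ implies that the Taylor series of $\log Z_Y$ converges at $(x,y)$ \cite[Theorem 2.10]{ScSo05}. Hence $Q_Y(x,y)=-\log Z_Y(x,y)$. By \eqref{eq:rec}, $Z_Y$ decreases as $Y$ increases. Every nonempty finite $Y$ has a vertex $v$ with a neighbour $w\notin Y$, and \eqref{eq:rec} at $w$ gives
\[0<Z_{Y\cup\{w\}}\leq Z_Y-p_wZ_{Y\setminus\{v\}}.\]
By induction $Z_Y\geq\min\{x,y\}^{\#Y}$. Fatou's lemma yields $Q(x,y)\leq-2\log\min\{x,y\}$, which proves the claim.

\emph{Step 4: coefficients.} Given $(a,b)$ and $(a',b')$, form the vectors $(a+K,a')$ and $(b',b-K)$ with $K$ large. The resulting set determines the two original sets, so
\begin{equation}\label{eq:super}
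h_r(m+m',n+n')\geq h_r(m,n)h_r(m',n').
\end{equation}
Convergence of \eqref{eq:burnside} therefore forces $h_r(m,n)x^my^n\leq1$.

Finally, $\inf_{\tau>0}(\tau m+n/\tau)=2\sqrt{mn}$. If $(p^\tau,p^{1/\tau})\in\cS_r$ for all $\tau$, it follows that $h_r(m,n)\leq p^{-2\sqrt{mn}}$ for all $m,n$. Conversely this bound makes \eqref{eq:burnside} converge at $(q^\tau,q^{1/\tau})$ for all $q<p$ and $\tau>0$. This proves the formula for the supremum.
\end{proof}

In particular
\begin{equation}\label{eq:Gamma2}
\Gamma=\sup_{r\geq2}\ \sup_{m,n\geq1}h_r(m,n)^{1/\sqrt{mnr}}.
\end{equation}

\subsection{Bounds for $\Gamma$}
The lower bound adapts the method used for $\mathbb Z^2$ in \cite[\S8]{ScSo05}. The upper bound begins with Shearer's induction \cite{Sh85}.

\begin{lemma}\label{le:eight}
We have $\Gamma\geq8$.
\end{lemma}
\begin{proof}
It suffices to show that $(p,p)\in\cS_4$ implies $p\leq\frac18$. By \eqref{eq:ratio} and induction, $\varrho(v,Y)$ lies in $(0,1]$ and is non-increasing in $Y$. It therefore extends to infinite $Y$ by taking limits, and \eqref{eq:ratio} remains valid.

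The edges in the directions $e_1,e_2$ form bi-infinite paths, which we call rows. The level $z_3-z_4$ is constant on each row, and each vertex has exactly one neighbour at a higher level. Let $X(v)$ consist of the row of $v$ and all vertices of higher level. Define $X^\pm(v)$ likewise, using the two half-rows which start at $v$.

The numbers $\xi:=\varrho(v,X(v))$ and $\eta:=\varrho(v,X^\pm(v))$ depend neither on $v$ nor on the sign. This follows from invariance under translations, the interchange of $z_1$ and $z_2$, and the map $z\mapsto(1-z_1,-z_2,-z_4,-z_3)$. Apply \eqref{eq:ratio}, listing the neighbours in the row first, and use monotonicity. We obtain
\[p\leq(1-\xi)\eta^2\xi,\qquad p\leq(1-\eta)\eta\xi.\]
Adding gives $2p\leq\xi\eta(1-\xi\eta)\leq\frac14$.
\end{proof}

For the upper bound we use the even function
\[\zeta(t):=e^{t/2}\log(1+e^{-t})+e^{-t/2}\log(1+e^t),\]
which satisfies
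\[\log\frac{(a+b)^{a+b}}{a^ab^b}=\sqrt{ab}\,\zeta\Big(\log\frac ab\Big),\qquad\zeta''(t)=\frac{\zeta(t)}4-\frac1{2\cosh(t/2)}.\]
With $p=1/(1+e^t)$ we have
\[2\cosh(t/2)\zeta(t)=\sum_{j\geq0}\frac{p^j+(1-p)^j}{j+1}.\]
This increases to infinity on $[0,\infty)$, and at $t=\log4$ it equals $3.12\ldots<4$. Thus $\zeta$ is concave on $[-t_0,t_0]$ and convex on $[t_0,\infty)$, for some $t_0>\log4$. As $\zeta$ tends to zero at infinity, it decreases on $[0,\infty)$ from $\zeta(0)=\log4$. One consequence is
\begin{equation}\label{eq:binom}
\binom{m+n}m\leq4^{\sqrt{mn}}.
\end{equation}

\begin{lemma}
We have $\Gamma\leq256/27$.
\end{lemma}
\begin{proof}
Put $q:=r-1$. For $\alpha,\beta\in(0,1)$ let $x=\alpha(1-\beta)^q$ and $y=\beta(1-\alpha)^q$. Suppose that $v\in Y$ has a neighbour outside $Y$. Then at most $q$ factors of the product in \eqref{eq:ratio} differ from $1$, and each concerns a vertex which has a neighbour outside the set in question. Induction on $\#Y$ gives $\varrho(v,Y)\geq1-\alpha$ for odd $v$, and $\varrho(v,Y)\geq1-\beta$ for even $v$. Every nonempty finite $Y$ has such a vertex, so $(x,y)\in\cS_r$.

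Take $\alpha=m/(m+qn)$ and $\beta=n/(n+qm)$, and put $t=\log(n/m)$. Proposition \ref{pr:count} gives
\begin{equation}\label{eq:zeta}
\frac{\log h_r(m,n)}{\sqrt{mnr}}\leq\sqrt{\frac q{q+1}}\,\big(\zeta(\log q+t)+\zeta(\log q-t)\big).
\end{equation}
We must bound this by $\log(256/27)=2.2493\ldots$. We have
\[\zeta(\log4)=1.2510\ldots,\qquad\zeta'(\log4)=-0.1792\ldots,\qquad\zeta(\log25)=0.8477\ldots.\]
If either argument of $\zeta$ in \eqref{eq:zeta} has modulus at least $\log25$, the right side is at most $\log4+\zeta(\log25)<2.24$.

Otherwise $q<25$. Let $\hat\zeta$ be the concave function which agrees with $\zeta$ on $[-\log4,\log4]$ and continues along the tangent lines outside. Since $\hat\zeta(\log25)>0.92>\zeta(\log25)$, the convexity properties of $\zeta$ show that $\zeta\leq\hat\zeta$ on $[-\log25,\log25]$. So \eqref{eq:zeta} is at most $2\sqrt{q/(q+1)}\,\hat\zeta(\log q)$. For $q=1,2,3,4$ this equals $1.96\ldots$, $2.20\ldots$, $\log(256/27)$ and $2.23\ldots$ respectively. It decreases on $[4,25]$, where its logarithmic derivative with respect to $\log q$ is at most $\frac1{10}-\frac{0.179}{1.252}<0$. Now apply \eqref{eq:Gamma2}.
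\end{proof}

\subsection{The lower bound for $M$}
Let $V=\C^m\otimes\C^n\otimes\C^r$, a module of dimension $d=mnr$ for $\mathfrak{sl}_m\oplus\mathfrak{sl}_n\oplus\mathfrak{sl}_r$. Let $c$ be independent and decreasing. A member of $\cH(m,n;c)$ with $k$ elements is the set of the $k$ largest weights at some generic point: subtract the means from $a,b,c$ and perturb. As in \S\ref{se:arith}, distinct members with $0<k<d$ elements give distinct elements of $\cD(V,k)$. Hence
\[\max_kM(d,k)\geq(h_r(m,n)-2)/d.\]
Given $D$, replace $(m,n)$ by $(jm,jn)$ with $j=\lfloor\sqrt{D/(mnr)}\rfloor$. By \eqref{eq:super}, the lower limit in Theorem \ref{th:values}(iii) is at least $h_r(m,n)^{1/\sqrt{mnr}}$. By \eqref{eq:Gamma2} it is at least $\Gamma$.

\subsection{The upper bound for $M$}
Two further estimates are needed.

\begin{lemma}\label{le:types}
Let $r\geq1$.
\begin{enumerate}[(a)]
\item As $c$ ranges over the independent vectors in $\R^r$, at most $(2m+2n+1)^{r^2}$ distinct families $\cH(m,n;c)$ occur. Each has at most $\Gamma^{\sqrt{mnr}}$ members.
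\item For each $c$, at most $e\cdot8^{n\sqrt{r/2}}$ members of $\cH(n,n;c)$ are invariant under $(i,j,l)\mapsto(j,i,l)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may require $a$ and $b$ to be strictly decreasing. Membership of a given set in $\cH(m,n;c)$ is then the solvability of a system of strict inequalities of the form $u-u'<\gamma$. Here $u,u'$ are among the $m+n$ unknowns $a_i,-b_j$, and $\gamma\in\{0,\pm c_1,\ldots,\pm c_r\}$. Such a system is solvable if and only if the constants have positive sum round every simple directed cycle. So the family depends only on the signs of the numbers $z\cdot c$, for integer vectors $z$ with $\|z\|_\infty\leq m+n$. This gives the first assertion. The second follows from \eqref{eq:Gamma2} when $r\geq2$. When $r=1$ the members are Young diagrams, and it follows from \eqref{eq:binom}.

(b) An invariant member which is defined by $(a,b)$ is also defined by $(b,a)$, and hence by their average. It thus corresponds to a region of the arrangement $a_i+a_j+c_l=0$, $i\leq j$, in $\R^n$. Distinct members give distinct $\mathfrak S_n$-orbits of regions.

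Let $R_n$ be the number of regions. Given hyperplanes with linearly independent normals, a nonzero maximal minor assigns to each of them a different coordinate occurring in its equation. Each coordinate occurs in at most $nr$ equations, so
\[R_n\leq(1+nr)^n\leq e\,(er)^nn!.\]
As in \eqref{eq:burnside}, the number of orbits is the coefficient of $x^n$ in $\sum_jR_j\tilde x^j/j!$. Since $\tilde x\leq x/(1-x)$ coefficientwise, this is at most $e(1+er)^n$. Finally, with $u=\sqrt{r/2}\,\log8$,
\[e^u\geq1+u+\tfrac12u^2+\tfrac16u^3\geq1+\big(\tfrac12+\tfrac2{\sqrt6}\big)u^2>1+2.8r>1+er.\qedhere\]
\end{proof}

Let $V$ be a faithful irreducible module of large dimension $d$. Let $T(V)$ be the number of sets of weights of the form $\{\chi\colon\chi(x)>\tau\}$, where $x$ is generic and $\tau$ is not one of the values $\chi(x)$. The linear form which agrees with $f_s$ near $x$ is determined by the weight in position $\lceil s\rceil$ and the set of strictly larger weights. Hence $\nu(V,s)\leq dT(V)$. By Theorem \ref{th:main} it remains to prove that
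\begin{equation}\label{eq:goal}
\log T(V)\leq\sqrt d\log\Gamma+O(d^{2/5}\log^2d).
\end{equation}

Write $V$ as a tensor product of modules $V_j$ for the simple factors of $\fg$. Call a factor \emph{large} if its rank $\ell_j$ exceeds $d^{2/5}$. Since $\dim V_j>\ell_j$, at most two factors are large. Let $U$ be the product of the other factors, and put $r:=\dim U$. The total rank of these other factors is at most $d^{2/5}\log_2d$.

A large factor is of classical type, and $\dim V_j<\ell_j^{5/2}$. It is well known that, for large rank, $V_j$ is then one of the following: the natural module or its dual, which we denote by $W$; a nontrivial summand of $W\otimes W$; or the adjoint module in type $A$. Indeed, Weyl's formula is increasing in each $\lambda_i$, and up to duality every other nonzero highest weight is coefficientwise at least one of these:
\begin{itemize}
\item $\varpi_i$ with $i\geq3$ (and $i\leq\ell_j-2$ in type $A$);
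\item $3\varpi_1$, $\varpi_1+\varpi_2$ or $2\varpi_2$;
\item in type $A$, $2\varpi_1+\varpi_{\ell_j}$, $\varpi_2+\varpi_{\ell_j}$ or $\varpi_2+\varpi_{\ell_j-1}$.
\end{itemize}
Each of these gives a dimension at least a constant multiple of $\ell_j^3$.

At generic points the weights of $W$ occur in at most two different orders. We write $c_1,\ldots,c_r$ for the values at $x$ of the weights of $U$, each decreased by $\tau$. There are four cases.

\emph{Case 1: $V=U$ or $V=W\otimes U$.} Put $m=d/r$. The order of the weights of $U$ is determined by a region of an arrangement of at most $d^2$ hyperplanes in dimension at most $d^{2/5}\log_2d$. There are thus $\exp O(d^{2/5}\log^2d)$ possible orders. Once the orders are fixed, our set of weights is determined by a Young diagram in an $m\times r$ box. By \eqref{eq:binom} there are at most $4^{\sqrt d}$ of these.

\emph{Case 2: two factors are large.} Each has dimension less than $d^{3/5}<\ell_j^{3/2}$, so each is a natural module or its dual. Call their dimensions $m$ and $n$. Then $mnr=d$ and $r<d^{1/5}$. Given the orders of the weights of these two modules, our set is determined by a member of $\cH(m,n;c)$. Lemma \ref{le:types}(a) gives $T(V)\leq4(4d+1)^{r^2}\Gamma^{\sqrt d}$.

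\emph{Case 3: the only large factor is the adjoint module of $\mathfrak{sl}_n$.} Its weights take the values $x_i-x_j$, so our set is determined by a member of $\cH(n,n;c)$, with $a_i=x_i$ and $b_j=-x_{n+1-j}$. Here $r<d^{1/5}$ and $n^2r=d+r$. Hence $T(V)\leq(4d+1)^{r^2}\Gamma^{\sqrt d+1}$.

\emph{Case 4: the only large factor is a summand of $W\otimes W$.} Put $n=\dim W$. The summand has dimension at least $\binom n2-1\geq(n-1)^2/2$, so $r\leq2d^{1/5}$ and $n\sqrt{r/2}\leq\sqrt d+\sqrt r$. Given the order of the weights of $W$, our set is determined by a member of $\cH(n,n;c)$ which is symmetric in $i$ and $j$. The two parts of Lemma \ref{le:types} give $T(V)\leq2e(4d+1)^{r^2}8^{\sqrt d+\sqrt r}$.

Since $\Gamma\geq8$ by Lemma \ref{le:eight}, we have \eqref{eq:goal} in every case. This completes the proof of Theorem \ref{th:values}.\qed

\section{Proof of Theorem \ref{th:alls}}\label{se:alls}

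Write $d=n^2r$ with $n\geq2$ and $r\geq1$. Let $\SL_2(\C)^3$ act on
\[V:=\Sym^{n-1}\C^2\otimes\Sym^{n-1}\C^2\otimes\Sym^{r-1}\C^2.\]
Using the simple roots as coordinates we have $\fa^+=[0,\infty)^3$. The weights are
\[\chi_{ijl}(u)=\chi_{000}(u)-iu_1-ju_2-lu_3,\qquad0\leq i,j<n,\quad0\leq l<r,\]
where $\chi_{000}(u)=\frac{n-1}2(u_1+u_2)+\frac{r-1}2u_3$. The function $f_s$ is convex and even in each coordinate, so it is non-decreasing in each coordinate on $\fa^+$. It is symmetric in $u_1$ and $u_2$, and $f_s=f_{d-s}$.

Let $b=\sqrt2$ and let $a\in(0,\frac1{2n})$ be transcendental. Put $c=(a+b)/2<1$ and
\[x:=(a,b,1),\qquad\bar x:=(b,a,1),\qquad y:=(c,c,1),\qquad y':=(c,c,c).\]
For $2\leq k\leq d-2$ let $I_k$ be the set of indices of the $k$ largest weights at $x$. We claim that $I_k$ is not symmetric in $i$ and $j$.

Suppose that it is. It contains $(1,0,0)$, the index of the second largest weight. If it contains $(1,0,l)$ then it contains $(0,1,l)$ by symmetry. If also $l+1<r$, it then contains $(1,0,l+1)$, since $a+1<b$. Thus $(0,1,r-1)\in I_k$. Using $(n-1)a<b$ and symmetry alternately, we find that $I_k$ contains
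\[(n-1,0,r-1),\quad(0,n-1,r-1),\quad(n-1,n-2,r-1),\quad(n-2,n-1,r-1).\]
The last of these indexes the second smallest weight. So $k\geq d-1$, a contradiction.

No set of $k$ weights is therefore maximising at both $x$ and $\bar x$. Since $y=(x+\bar x)/2$, this gives $f_k(y)<f_k(x)$ for $2\leq k\leq d-2$. If $r\geq2$ we also have $f_1(y')<f_1(x)$ and $f_2(y')\leq f_2(y)<f_2(x)$. The function $s\mapsto f_s$ is affine between consecutive integers, so we can fix $t>0$ such that
\begin{align}
f_s(ty)&\leq f_s(tx)-1&&\text{for }2\leq s\leq d-2,\label{eq:gap1}\\
f_s(ty')&\leq f_s(tx)-1&&\text{for }1\leq s\leq2,\text{ if }r\geq2.\label{eq:gap2}
\end{align}

Let
\[D_u:=\begin{pmatrix}e^{tu/2}&0\\0&e^{-tu/2}\end{pmatrix},\qquad J:=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad D'_u:=JD_uJ,\]
and let $A_1,A_2\in\GL_d(\R)$ be the images of $(D_a,D'_b,D_1)$ and $(D'_b,D_a,D'_1)$. Since $a,b,1$ are rationally independent, these triples generate Zariski dense subgroups of $T\times T'\times T$ and $T'\times T\times T'$, where $T$ is the diagonal torus and $T'=JTJ$. The tori $T$ and $T'$ generate $\SL_2(\C)$. Hence $G=S$, and the pair is strongly irreducible.

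For a word $\iii$ let $\kappa(\iii)\in\fa^+$ consist of twice the logarithms of the norms of the three components of the corresponding product of triples. With the inner product of \S\ref{ss:groups} we have $\varphi^s(A_\iii)=e^{f_s(\kappa(\iii))}$. Exchanging the letters $1$ and $2$ exchanges the first two coordinates of $\kappa(\iii)$ and preserves the third. It therefore preserves $\varphi^s(A_\iii)$.

Suppose that for some $s\in(1,d-1)$ there is only one ergodic equilibrium state $\mu$. We may assume that $s\leq d/2$. The measure $\mu$ is invariant under the exchange of letters. Let $u$ be the almost sure limit of $\frac1m\kappa(i_1\cdots i_m)$ as $m\to\infty$. Then $u_1=u_2$, and by subadditivity $u\leq ty$ in each coordinate. Comparing $\mu$ with the point mass at $111\cdots$ gives
\[f_s(u)\geq f_s(tx)-\log2.\]
If $s\geq2$ this contradicts \eqref{eq:gap1}. If $s<2$, $r\geq2$ and $u_3\leq u_1$, then $u\leq ty'$ and it contradicts \eqref{eq:gap2}.

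In the remaining case $s<2$, and the two forms $\omega_j:=s\chi_{000}-(s-1)\alpha_j\in\cD(V,s)$, $j=1,2$, both agree with $f_s$ at $u$. The quasi-multiplicative potentials $e^{\omega_j(\kappa(\iii))}$ are bounded by $\varphi^s(A_\iii)$ and have the same growth rate as it with respect to $\mu$. They therefore have the same pressure, and $\mu$ is the equilibrium state of both. By \eqref{eq:gibbs} their ratio is bounded. But on the word $1^m$ this ratio is $e^{mt(s-1)(b-a)}$, which is unbounded. This contradiction proves the theorem.\qed

\section{Proof of Theorem \ref{th:ifs}}\label{se:ifs}

Let $(A_1,\ldots,A_m)$ be the tuple constructed in \S\ref{se:an} with $N=m$. For a large integer $L$, form the strongly irreducible tuple of length $mL$ in which each matrix $L^{-1/s}A_i$ occurs $L$ times. The functions $\psi_\omega$ are homogeneous of degree $s$, so the associated potentials remain quasi-multiplicative and keep their pressures. The argument at the end of \S\ref{se:an} shows that the new tuple has $\varphi^s$-pressure zero and exactly $m$ ergodic equilibrium states $\mu_1,\ldots,\mu_m$, all fully supported. For large $L$ all its matrices have norm less than $\frac12$. Its affinity dimension is then $s$, each $\mu_j$ has Lyapunov dimension $s$, and every other ergodic measure has smaller Lyapunov dimension.

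The ball of radius $\frac12$ about the origin contains $mL$ points whose mutual distances are at least a constant multiple of $L^{-1/d}$. The matrices have norm $O(L^{-1/s})$, and $s<d$. If $L$ is large and we use these points as translations, the images of the closed unit ball are therefore disjoint and lie in its interior. So the strong separation condition holds for a nonempty open set of translations.

By the theorem of Jordan, Pollicott and Simon \cite[Theorem 1.9]{JoPoSi07}, when all norms are less than $\frac12$ and $\mu$ is ergodic, $\dim_H\Pi_*\mu$ equals the minimum of $d$ and the Lyapunov dimension of $\mu$ for Lebesgue almost every choice of translations. Choose translations in our open set for which this holds for each of $\mu_1,\ldots,\mu_m$. Then $\dim_H\Pi_*\mu_j=s$ for all $j$, so the attractor has Hausdorff dimension $s$. Every other ergodic measure projects to a measure of smaller dimension. By strong separation $\Pi$ is a homeomorphism onto the attractor, so the measures $\Pi_*\mu_j$ inherit full support and mutual singularity from the $\mu_j$.\qed

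\end{document}
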